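\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\begin{document}
\title{\textbf{Equations of Gorenstein Monomial Curves in Affine
Seven-Space with Few Short Relations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a symmetric numerical semigroup with at most seven generators and
Frobenius number $F$. We show that the number of minimal relations of $S$ is
bounded in terms of $M$ alone, provided that the relations of degree at most
$F/M$ span a space of dimension at most two. No bound on the generators or on
the exponents of these relations is assumed. This is a partial answer to
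Bresinsky's problem in embedding dimension seven; semigroups with three
independent relations of small degree are not treated. We first show that a
curve with many equations lies on a toric variety of one of two types, both
related to the cone over $\mathbb{P}^{1}\times\mathbb{P}^{2}$. We then exclude
both types by constructing a factorization of $F$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $S=\langle n_{1},\dots,n_{e}\rangle$ be a numerical semigroup with
$e\geq2$ minimal generators, and let $F$ be the largest integer not in $S$. We
call $S$ \emph{symmetric} if
\begin{equation}
n\in S\iff F-n\notin S\qquad(n\in\mathbb{Z}).\label{eq:sym}
\end{equation}
By \cite{Ku}, this means that the monomial curve
$(t^{n_{1}},\dots,t^{n_{e}})$ is Gorenstein. We write $\rho(S)$ for the minimal
number of equations of this curve.

For $e\leq3$ the number $\rho(S)$ is at most $3$ \cite{He}, whereas for $e=4$
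it is unbounded \cite{Br1}. If $S$ is symmetric and $e=4$, then $\rho(S)$ is
$3$ or $5$ \cite{Br2}. \emph{Bresinsky's problem} asks whether $\rho(S)$ is
bounded in terms of $e$ for symmetric $S$. The survey \cite{MS} lists it as
open for $e\geq5$. The earlier result closest to ours is \cite{Br3}, where
$\rho(S)\leq13$ is proved for symmetric semigroups with five generators, four
of which satisfy $n_{i}+n_{j}=n_{h}+n_{k}$.

\subsection{Short relations}

For $m\in\mathbb{Z}^{e}$ we set $\deg m=\sum_{k}m(k)n_{k}$. A
\emph{factorization} of $n$ is a vector $m\geq0$ of degree $n$. A
\emph{relation} is a vector $\lambda$ with $\deg\lambda=0$. By the degree of a
relation we mean the degree of its positive part, which is the degree of the
corresponding binomial.

\begin{defn}
For an integer $M\geq1$, a relation is \emph{short} if its degree is at most
$F/M$. We denote by $V_{M}(S)\subset\mathbb{Q}^{e}$ the span of the short
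relations.
\end{defn}

\subsection{Main Theorem}

\begin{thm}\label{thm:main}
For all $e$ and $M$ there is a constant $C(e,M)$ with the following property.
Let $S$ be a symmetric numerical semigroup with $e$ minimal generators. Then
$\rho(S)\leq C(e,M)$ in each of the following cases:

$(1)$ $\dim V_{M}(S)\leq1$.

$(2)$ $e\leq7$ and $\dim V_{M}(S)\leq2$.
\end{thm}

The main content is (2) for $e=7$. It falls short of Bresinsky's problem for
seven generators. What it shows is that, in a sequence of counterexamples,
there would have to be three independent relations of degree $o(F)$. The proof
gives no value for $C(e,M)$.

Several ideas below come from earlier work. Recording which sums of generators
can be subtracted from an element is the method of squarefree divisor complexes
\cite{BH}. Factorizations of complementary elements, and their forced zeros,
were used in \cite{Mo} to bound the type of almost symmetric semigroups. The
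congruence argument of Lemma \ref{lem:progression} is familiar from the study
of lattice-free convex sets \cite{Do}. Apart from the description of $\rho(S)$
recalled in the section \ref{sec:prelim}, we use no earlier result on
semigroups.

\subsection{Structure of the paper}

In the section \ref{sec:prelim}, we pass to an ultraproduct and find a long
arithmetic progression of degrees of minimal relations. In the section
\ref{sec:key}, we determine the short relations (Proposition \ref{prop:key}).
In the section \ref{sec:shadow}, we describe factorizations up to bounded
errors. In the section \ref{sec:transfer}, we deduce from (\ref{eq:sym}) the
existence of relations of a special shape, which we call transfers. In the
section \ref{sec:proof}, we combine transfers to show $F\in S$, which proves
Theorem \ref{thm:main}.

\section{Preliminary results}\label{sec:prelim}

For $b\in S$, let $G_{b}$ be the graph whose vertices are the indices $g$ with
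$b-n_{g}\in S$, two of them being joined if $b-n_{g}-n_{h}\in S$. If $G_{b}$
has $c_{b}$ components, then $\rho(S)=\sum_{b\neq0}(c_{b}-1)$ (see \cite{RG}).

Suppose that Theorem \ref{thm:main} fails for some $e$ and $M$. We take a
sequence of counterexamples with $\rho\to\infty$ and pass to its ultraproduct
along a nonprincipal ultrafilter. From now on $S$, $F$, $n_{k}$ and
$V=V_{M}(S)$ are the resulting objects, and integers and rational numbers are
those of the ultrapower. First order statements, such as (\ref{eq:sym}) and
$\dim V\leq2$, remain true. A number is \emph{finite} if its absolute value is
bounded by an ordinary integer, and \emph{infinite} if it is positive and not
finite. ``Finitely many'' has its ordinary meaning.

\begin{lem}\label{lem:finite}
The relations of degree at most $3F$ fall into finitely many classes modulo
$V$.
\end{lem}

\begin{proof}
If two of them are congruent modulo $6M$, their difference divided by $6M$ is
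a short relation.
\end{proof}

For a set $I$ of indices we put $n_{I}=\sum_{k\in I}n_{k}$.

\begin{lem}\label{lem:progression}
There are $b\in S$, $\theta\neq0$ and an infinite $N$ such that the elements
$b_{t}=b+t\theta$ $(|t|\leq N)$ have the same disconnected graph. Moreover, for
every $I$ with $1\leq|I|\leq2$ there are integer vectors $w_{I},\tau_{I}$ with
$\deg\tau_{I}=\theta$ and $w_{I}\geq N|\tau_{I}|$ such that either
$w_{I}+t\tau_{I}$ is a factorization of $b_{t}-n_{I}$ for all $t$, or
$w_{I}-t\tau_{I}$ is a factorization of $F-b_{t}+n_{I}$ for all $t$.
\end{lem}

\begin{proof}
The number of elements $b$ with disconnected graph is infinite. For each such
$b$ and each $I$, exactly one of $b-n_{I}$ and $F-b+n_{I}$ lies in $S$, and we
choose a factorization of it. If $N$ is infinite and small enough, the
pigeonhole principle gives two such elements for which the same alternatives
occur and the chosen factorizations are congruent modulo $2N$. We divide the
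segments joining them into $2N$ equal parts. The division points are
factorizations, and by (\ref{eq:sym}) they determine the graphs $G_{b_{t}}$.
\end{proof}

We call $w_{I}$ a \emph{witness} and $\tau_{I}$ its \emph{direction}. Every
generator is at most $3F$, so every witness has degree at most $7F$. Hence the
difference of two directions is a short relation.

\section{The key varieties}\label{sec:key}

Let $A$ and $B$ be two components of $G_{b}$. Adding a basis vector to a
witness, we obtain factorizations $\alpha$ and $\beta$ of $b$ supported in $A$
and $B$. Let $\tau_{\alpha},\tau_{\beta}$ be their directions, with supports
$A_{0}\subset A$ and $B_{0}\subset B$. By (\ref{eq:sym}), we have
\begin{equation}
\begin{gathered}
\text{if }g\in A\text{ and }h\notin A,\text{ then }h\text{ occurs in no
factorization}\\
\text{of }b_{t}-n_{g}\text{ or of }F-b_{t}+n_{g}+n_{h},
\end{gathered}\label{eq:avoid}
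\end{equation}
and likewise for $B$. In particular, for $g\in A$ and $h\in B$, the direction
$\tau_{gh}$ vanishes at $g$ and $h$.

If $g\in A_{0}$ and $h\in B_{0}$, no point of the line through $\tau_{\alpha}$
and $\tau_{\beta}$ vanishes at both $g$ and $h$. Therefore $\dim V=2$. This
proves Theorem \ref{thm:main} (1), and we assume $e\leq7$ from now on.

\begin{prop}\label{prop:key}
There are three directions $\tau^{1},\tau^{2},\tau^{3}$ with disjoint supports,
each having entries of both signs. Each of them is $\tau_{\alpha}$,
$\tau_{\beta}$, or $\tau_{gh}$ with $g\in A_{0}$, $h\in B_{0}$.
\end{prop}

\begin{proof}
All directions lie in the affine plane $\tau_{\alpha}+V$. Every coordinate $k$
vanishes at $\tau_{\alpha}$ or $\tau_{\beta}$, so its zero set is the whole
plane or a line $\ell_{k}$. We group the indices of the second kind into
\emph{blocks} according to their lines. The coordinates in a block are
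proportional on the plane. We call the block \emph{mixed} if some ratio is
negative. The sets $A_{0}$ and $B_{0}$ are unions of blocks. There is at most
one further block $D$, whose line joins $\tau_{\alpha}$ and $\tau_{\beta}$.

Fix $g\in A_{0}$ and $h\in B_{0}$. The points $\tau_{\alpha}$ and $\tau_{kh}$
$(k\in A_{0})$ lie on $\ell_{h}$. Among those different from $\tau_{gh}$, let
$\tau$ be nearest to $\tau_{gh}$, and put $\lambda=\tau-\tau_{gh}$. A
coordinate $k$ outside the block of $g$ vanishes at one of these points other
than $\tau_{gh}$. Hence $|\lambda(k)|\leq|\tau_{gh}(k)|\leq w_{gh}(k)$. If the
block of $g$ were not mixed, one of $w_{gh}\pm\lambda$ would be a factorization
in which $g$ occurs, contrary to (\ref{eq:avoid}). So all blocks in $A_{0}$,
and likewise in $B_{0}$, are mixed. As $e\leq7$, we may assume that $B_{0}$ is
a single block.

Suppose that $D$ exists and is not mixed. Choose $g\in A_{0}$ with $\tau_{gh}$
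nearest to $\tau_{\alpha}$. Then one of the two relations
$\lambda=\pm(\tau_{gh}-\tau_{\alpha})$ is positive on $D$, and
$|\lambda|\leq|\tau_{\alpha}|$ outside $D$. The factorization $\alpha+\lambda$
shows $D\subset A$. For $k\in D$, the direction $\tau_{kh}$ lies on $\ell_{k}$
and $\ell_{h}$, so it is $\tau_{\alpha}$. Then $k$ occurs in the factorization
$w_{kh}+\lambda$, again contrary to (\ref{eq:avoid}).

Thus all blocks are mixed. There are at least three since $\tau_{gh}\neq0$, and
at most three since $e\leq7$. If $D$ exists, we take
$\tau_{\alpha},\tau_{\beta},\tau_{gh}$. Otherwise we take
$\tau_{gh},\tau_{g'h},\tau_{\beta}$ with $g,g'$ in the two blocks of $A_{0}$.
Each of these is supported on one block.
\end{proof}

Write $\tau^{l}=\xi_{l}-\eta_{l}$ as the difference of its positive and
negative parts. A block is \emph{small} if it has two elements. After
renumbering, and changing the sign of $\theta$ if necessary, there are two
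cases.

\begin{description}
\item[Case I.] All blocks are small. If $e=7$, one index $r$ lies in no block.
\item[Case II.] The blocks $1,2$ are small, $\eta_{3}$ has one nonzero entry,
and $\xi_{3}=\pi_{3}+\pi_{4}$, where $\pi_{3}$ and $\pi_{4}$ have one nonzero
entry each.
\end{description}

In both cases the curve lies on the variety
\[
\operatorname{rank}\begin{pmatrix}z^{\xi_{1}}&z^{\xi_{2}}&z^{\xi_{3}}\\
z^{\eta_{1}}&z^{\eta_{2}}&z^{\eta_{3}}\end{pmatrix}\leq1,
\]
a monomial pull-back of the cone over $\mathbb{P}^{1}\times\mathbb{P}^{2}$. An
\emph{exchange} replaces $\xi_{l}+\eta_{l'}$ by $\eta_{l}+\xi_{l'}$; it
preserves the degree. We put $\omega=\sum_{l}(\xi_{l}+\eta_{l})$. Every finite
multiple of $\deg\omega$ is less than $F/M$, because $N$ is infinite.

\section{Shadows of factorizations}\label{sec:shadow}

\subsection{Contents and shadows}

The \emph{letters} are $1,2,3$ in Case I and $1,2,3,4$ in Case II. The letter
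of a small block $j$ is called \emph{small}, and for it we put
$\pi_{j}=\xi_{j}$. We write an integer vector as
\[
m=\sum_{j}s_{j}\pi_{j}+\sum_{l=1}^{3}t_{l}\eta_{l}+m_{0}\mathbf{e}_{r}
\]
with rational $s_{j},t_{l}$. The last term occurs only in Case I, where we set
$m_{0}=0$ if $e=6$. In Case II we set $t_{4}=t_{3}$. The \emph{contents} of $m$
are the following numbers:
\begin{itemize}
\item the content $m_{j}=s_{j}+t_{j}$ of each letter $j$;
\item the \emph{bottom} $m_{-}=t_{1}+t_{2}+t_{3}$;
\item in Case I, the \emph{top} $m_{+}=s_{1}+s_{2}+s_{3}$;
\item in Case II, $m_{+j}=s_{1}+s_{2}+s_{j}$ for $j=3,4$. Here the top is
$m_{+}=\min(m_{+3},m_{+4})$.
\end{itemize}
The top and the bottom are the \emph{ends} of $m$. The contents and $m_{0}$
depend only on $m$ modulo $V$.

\begin{lem}\label{lem:effective}
$(1)$ If all contents of $m$ are at least $3$, and $m_{0}\geq0$ in Case I, then
exchanges transform $m$ into a nonnegative vector.

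$(2)$ If $m\geq0$ and $m_{+}\geq C+3$, then $m$ dominates a sum of $C$ vectors
$\xi_{l}$. The same holds for $m_{-}$ and the $\eta_{l}$.
\end{lem}

\begin{proof}
In Case II replace $s_{3}$ by $\min(s_{3},s_{4})$. For (1) we need integers
$k_{l}$ with $-s_{l}\leq k_{l}\leq t_{l}$ and $\sum k_{l}=0$. They exist
because each interval contains an integer and
$\sum\lceil-s_{l}\rceil\leq0\leq\sum\lfloor t_{l}\rfloor$. For (2), take
integer parts.
\end{proof}

Let $\mathbb{G}$ be the group of rational numbers modulo the finite ones. It is
an ordered divisible group.

\begin{defn}
The \emph{shadow} of an integer vector is the list of its contents in
$\mathbb{G}$, together with the exact integer $m_{0}$ in Case I. Shadows form a
group, ordered entrywise.

We write $\Lambda$ for the group of shadows of relations. A \emph{class} is a
coset of $\Lambda$, and its \emph{members} are its nonnegative elements. A
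\emph{position} is a nonnegative shadow of an integer vector of degree $F$. A
shadow $c$ is \emph{bounded} if $0\leq c\leq2\sigma$ for some position
$\sigma$.
\end{defn}

For $a\in\mathbb{G}$, we write $aX_{j}$ and $aY_{l}$ for the shadows of
$a\pi_{j}$ and $a\eta_{l}$, taking an integer representative of $a$. In Case I,
$R$ is the shadow of $\mathbf{e}_{r}$. The shadow $a(X_{j}-Y_{j})$ is the same
for all small letters $j$. By Lemma \ref{lem:effective}, a vector with
nonnegative shadow becomes nonnegative after adding a finite multiple of
$\omega$ and making exchanges. The same lemma and $F\notin S$ give
\begin{equation}
\text{no position has all its contents positive.}\label{eq:hole}
\end{equation}

Let $\Delta$ be the set of shadows of relations of degree at most $3F$. It is
finite by Lemma \ref{lem:finite}.

\begin{lem}\label{lem:class}
$(1)$ If $c$ is bounded, the members of its class lie in $c+\Delta$. They are
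all shadows of factorizations of one element $n\leq2F+k\deg\omega$ with $k$
finite.

$(2)$ There are finitely many positions, and $\Lambda$ has no nonzero element
$\geq0$.

$(3)$ Let $m$ be a vector, and specify some of the contents. Suppose that for
each finite $C$ there is a relation $\lambda$ of degree at most $3F$ such that
$m+\lambda$ has nonnegative shadow and the specified contents at least $C$.
Then the class of the shadow of $m$ has a member with these contents positive.
\end{lem}

\begin{proof}
After adding a finite multiple of $\omega$, the shadow $c$ and any other member
are represented by factorizations of one element, of the stated size. So their
difference lies in $\Delta$. As $\Delta$ is finite, one multiple of $\omega$
serves for all members. This proves (1), and hence the first part of (2).
Positions exist, for instance the shadow of $\alpha+w_{gh}$ with $g\in A_{0}$,
$h\in B_{0}$. A nonzero $\delta\geq0$ in $\Lambda$ would give infinitely many
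positions $\sigma+k\delta$. In (3), one class of $\lambda$ modulo $V$ occurs
for unboundedly many $C$, by Lemma \ref{lem:finite}.
\end{proof}

We call $\varepsilon\in\mathbb{G}$ \emph{tiny} if it is positive and smaller
than every nonzero $|a\pm d|$, where $d$ is a content of an element of $\Delta$
and $a$ is zero or one of the finitely many contents and coefficients already
under consideration. Then $a\pm d\geq-\varepsilon$ implies $a\pm d\geq0$, and
$a\pm d\pm\varepsilon$ is never zero.

\subsection{Duality of classes}

The \emph{complement} $U^{*}$ of a class $U$ is the class such that $U+U^{*}$
contains the positions. We call $U$ \emph{open} if $U$ and $U^{*}$ both have
members, and all these members have positive ends.

The \emph{type} of a member is its set of letters of positive content. A class
\emph{has} a set $J$ of letters if $J$ is contained in the type of a member,
and \emph{lacks} $J$ otherwise. For an open class $U$, every type contains a
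small letter, or contains $\{3,4\}$ in Case II. By (\ref{eq:hole}),
\begin{equation}
\text{a type in }U\text{ and a type in }U^{*}\text{ never cover all letters.}
\label{eq:cover}
\end{equation}

\begin{lem}\label{lem:dual}
Let $U$ be open and $1\leq|J|\leq2$. If $U$ lacks $J$ but has every proper
subset of $J$, then $U^{*}$ has a member whose type is disjoint from $J$.
\end{lem}

\begin{proof}
Take $n$ as in Lemma \ref{lem:class} (1). By part (3) of that lemma,
$n-C\sum_{j\in J}\deg\pi_{j}\notin S$ for some finite $C$. So
$F-n+C\sum_{j\in J}\deg\pi_{j}$ has a factorization $\gamma$, whose shadow is a
member of $U^{*}$.

A factorization with infinite ends and infinite content of the letter $j$
dominates $C\pi_{j}$ after exchanges. Suppose $\gamma_{j}$ is infinite for some
$j\in J$. We can then remove $C\pi_{j}$ from $\gamma$. If $J=\{j,j'\}$, we can
also remove $C\pi_{j'}$ from a factorization of $n$. Adding the remainders
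gives a factorization of $F$, which is absurd.
\end{proof}

\begin{prop}\label{prop:start}
There is an open class $U$ with the following properties.

{\rm (a)} Every letter is absent from some member of $U$ and from some member
of $U^{*}$.

{\rm (b)} Every small letter occurs in $U$ or $U^{*}$. In Case II, $U$ or
$U^{*}$ has $\{3,4\}$.
\end{prop}

\begin{proof}
Let $U_{0}$ be the class of the shadow of $\alpha$. A direction is an affine
combination of $\tau^{1},\tau^{2},\tau^{3}$, so one of its coefficients is at
least $1/3$. Hence every witness has infinite ends.

Let $j$ be a letter and $k$ the index supporting $\pi_{j}$. By symmetry, assume
$k\notin A$, and take $g\in A_{0}$. By (\ref{eq:avoid}), $k$ occurs neither in
$\alpha$ nor in $w_{gk}$. Neither vector dominates the vector $\eta_{l}$ of the
block of $k$, since adding $\tau^{l}$ would contradict (\ref{eq:avoid}) for
$t=\pm1$. So the letter $j$ is absent from their shadows, which are members of
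$U_{0}$ and $U_{0}^{*}$. This gives (a) for $U_{0}$. The witnesses with
directions $\tau^{1},\tau^{2},\tau^{3}$ give (b).

For tiny $\varepsilon$, the class $U=U_{0}+\varepsilon(X_{1}-Y_{1})$ is open,
and the members just found persist with the same types.
\end{proof}

\section{Transfers}\label{sec:transfer}

\subsection{Passing between the two ends}

\begin{lem}\label{lem:mix}
Let $c$ be bounded and let $c'$ be a member of its class. Suppose that one of
them has bottom zero, the other has top zero, and both contain a small letter
$j$. Then the class has a member with positive ends which contains $j$.
\end{lem}

\begin{proof}
Represent the two shadows by factorizations $p,q$ of one element $n$, with
$p_{-}$ and $q_{+}$ finite. Then $p$ dominates an infinite multiple of
$\xi_{j}$, and $q$ an infinite multiple of $\eta_{j}$. Let $i\neq j$ be small.
For finite $t\geq0$,
\[
p^{t}=p+t(\xi_{i}-\xi_{j}),\qquad q^{t}=q+t(\eta_{i}-\eta_{j})
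\]
are factorizations of one element $n(t)$. By Lemma \ref{lem:class} (3), it is
enough to find, for each finite $C$, a $t$ with
$n(t)-C\deg(\xi_{j}+\eta_{j})\in S$.

Suppose there is none. Then $F-n(t)+C\deg(\xi_{j}+\eta_{j})$ has a
factorization $\gamma^{t}$ for all $t$. If $\gamma_{+}^{t}\geq C+3$, then
$\gamma^{t}+q^{t}$ dominates $C(\xi_{j}+\eta_{j})$ after exchanges, so
$F\in S$. Hence $\gamma_{+}^{t}<C+3$, and similarly $\gamma_{-}^{t}<C+3$. Thus
$\gamma^{t}$ is bounded by a finite multiple of $\omega$ outside one
coordinate. This coordinate is $r$ in Case I, and that of $\pi_{3}$ or
$\pi_{4}$ in Case II.

Put $T=2C+6$, and choose distinct $t,t'\in\{0,T,2T\}$ with the same exceptional
coordinate. The relation $\gamma^{t}+p^{t}-\gamma^{t'}-p^{t'}$ has nonzero
content at $j$, since $0\leq\gamma_{j}^{t}<T$. So it is not in $V$. But its
positive or its negative part is bounded by a finite multiple of $\omega$, so
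it is short. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:split}
Let $\mu^{+}+\mu^{-}$ be a position, where $\mu^{+}\geq0$ has bottom zero and
$\mu^{-}\geq0$ has top zero. Suppose that $\mu^{+}$ contains a small letter
$j$, and $\mu^{-}\geq aY_{l}$ for some $a>0$ and some block $l\neq j$. Then the
class of $\mu^{+}$ has a member with positive bottom, or the class of $\mu^{-}$
has a member with positive top.
\end{lem}

\begin{proof}
Represent $\mu^{-}$ by a vector $q\geq0$. For finite $t\geq0$ put
$q^{t}=q+t(\eta_{j}-\eta_{l})$. If for each finite $C$ some
$\deg(q^{t}-C\xi_{l})$ lies in $S$, the second alternative holds by Lemma
\ref{lem:class} (3).

Otherwise there is a finite $C$ such that $F-\deg(q^{t}-C\xi_{l})$ has a
factorization $\gamma^{t}$ for all $t$. As before, $\gamma_{+}^{t}<C+3$. The
vectors $\gamma^{t}+q^{t}$ all have the same degree, so unboundedly many of
them agree modulo $V$. Along these values of $t$, the nonnegative number
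$\gamma_{j}^{t}$ is a constant minus $t$, and hence is infinite. The shadow of
such a $\gamma^{t}$ is a member of the class of $\mu^{+}$, has top zero, and
contains $j$. Lemma \ref{lem:mix} gives the first alternative.
\end{proof}

\begin{lem}\label{lem:minimal}
Let $\mu=\mu'+\sum_{j\in J}a_{j}X_{j}$ be bounded, where $a_{j}\geq0$ and
$\mu'\geq0$ has bottom zero. Suppose that the class of $\mu$ has a member with
positive bottom. Then the $a_{j}$ can be decreased to minimal nonnegative
values retaining this property. If $\kappa$ is a member with positive bottom of
the resulting class, then $a_{j}=0$ or $\kappa_{j}=0$ for every small
$j\in J$.

The same holds with $Y$'s for $X$'s, and with top and bottom interchanged.
\end{lem}

\begin{proof}
The admissible $(a_{j})$ form a finite union, indexed by elements of $\Delta$,
of sets defined by weak linear inequalities. So a lexicographically least point
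exists.

Suppose $a_{j}>0$ and $\kappa_{j}>0$ at this point. By Lemma \ref{lem:mix} we
may assume that both ends of $\kappa$ are positive. We can then subtract a tiny
multiple of $X_{j}$ from $\mu$ and $\kappa$, contrary to minimality. The other
statement is proved in the same way.
\end{proof}

\subsection{Faces with two small letters}

Let $i,j$ be distinct small letters. In Case I, let $k$ be the third letter. In
Case II, let $k=4$; for shadows with $m_{4}=0$ we put $R=X_{3}$ and
$m_{0}=m_{3}$, and read $m_{+}$ as $m_{+4}$. In both cases, a shadow with
$m_{k}=0$ is a combination of $X_{i},Y_{i},X_{j},Y_{j},R$. It is nonnegative if
and only if $m_{i},m_{j},m_{+},m_{-},m_{0}\geq0$. We call $m_{0}$ its
\emph{level}.

A \emph{strand} of the letter $i$ is a shadow
\[
u=u_{+}X_{i}+u_{-}Y_{i}+u_{0}R,\qquad u_{\pm}>0,\quad u_{0}\geq0.
\]

\begin{defn}
Let $\sigma=u+v$ be a position, where $u,v$ are strands of $i,j$. A \emph{top
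transfer} for $(u,v)$ is an element of $\Lambda$ of the form
\[
\delta=\kappa-bX_{i}-b'X_{j}-cR,\qquad0\leq b<u_{+},\quad0\leq b'\leq v_{+}.
\]
Here $\kappa$ is a nonzero nonnegative combination of $X_{i},Y_{i},X_{j},Y_{j}$
having no letter in common with $bX_{i}+b'X_{j}$. A \emph{bottom transfer} is
defined likewise, with $bY_{i}+b'Y_{j}$, $0\leq b\leq u_{-}$ and
$0\leq b'\leq v_{-}$.

The \emph{cost} of $\delta$ is $c$, which may have either sign. We say that
$\delta$ \emph{produces} the letters of $\kappa$, and goes \emph{from $i$ to
$j$} if $\delta_{i}<0<\delta_{j}$.
\end{defn}

\begin{prop}\label{prop:exist}
Write $\sigma_{0}=d^{+}+d^{-}$, where $d^{\pm}\geq0$ in Case I and $d^{\pm}>0$
in Case II. Then there is a top transfer of cost at most $d^{+}$, or a bottom
transfer of cost at most $d^{-}$.
\end{prop}

\begin{proof}
For tiny $\varepsilon$, apply Lemma \ref{lem:split} to
\begin{align*}
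\mu^{+}&=(u_{+}-\varepsilon)X_{i}+(v_{+}+\varepsilon)X_{j}+d^{+}R,\\
\mu^{-}&=(u_{-}+\varepsilon)Y_{i}+(v_{-}-\varepsilon)Y_{j}+d^{-}R.
\end{align*}
In the first alternative, Lemma \ref{lem:minimal} gives
$\mu=bX_{i}+b'X_{j}+d^{+}R$ and a member $\mu+\delta$ with positive bottom,
sharing neither $i$ nor $j$ with $\mu$. Thus $b\in\{0,-\delta_{i}\}$ and
$b'\in\{0,-\delta_{j}\}$. As $\varepsilon$ is tiny, $b<u_{+}$ and
$b'\leq v_{+}$.

All contents of $\sigma-\mu$ except that of $k$ are positive. So
$\delta_{k}=0$ by (\ref{eq:hole}), and $\delta$ is a top transfer of cost at
most $d^{+}$. In the second alternative, we get $b\leq u_{-}$ and $b'<v_{-}$,
and conclude in the same way.
\end{proof}

A top transfer is \emph{sharp} if it has the form $aY_{j}-bX_{i}-cR$ with
$a,b>0$, up to interchanging $i$ and $j$. Sharp bottom transfers have the form
$aX_{j}-bY_{i}-cR$.

\begin{prop}\label{prop:sharp}
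Let $d\leq\sigma_{0}$, with $d<\sigma_{0}$ in Case II. Suppose that top
transfers of cost at most $d$ exist, and that all of them have positive cost
and go from $i$ to $j$. Let $\delta$ be one with $b=-\delta_{i}$ least, and let
$c$ be its cost. If $\delta$ is not sharp, there is an open class $W$ with the
following properties.

$(1)$ $W$ contains a strand $p$ of $i$ of level $c$, and a strand $p'$ of $j$
of level $0$.

$(2)$ $\sigma-p\geq0$, and all its contents except that of $k$ are positive.

$(3)$ $W$ lacks $\{k\}$ and $\{i,j\}$, and its members containing $i$ have
level at least $c$.

The same holds for bottom transfers, and with $i,j$ interchanged.
\end{prop}

\begin{proof}
Write $\delta=\kappa_{+}X_{j}+\kappa_{-}Y_{j}-bX_{i}-cR$, where
$\kappa_{+}>0$. For tiny $\varepsilon$ put
\[
p=(b-\varepsilon)X_{i}+\varepsilon Y_{i}+cR,\qquad p'=p+\delta,\qquad
W=p+\Lambda.
\]
Then $W$ is open, and (1) and (2) hold. By (2) and (\ref{eq:hole}), $W$ lacks
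$\{k\}$.

Let $p+\zeta$ be a member containing $i$. Then $\zeta_{k}=0$, $\zeta_{j}\geq0$
and $\zeta_{0}\geq-c$. We also have $\zeta_{-}\geq0$, since $\varepsilon$ is
tiny, and $b'':=\max(0,-\zeta_{i},-\zeta_{+})<b$.

If $\zeta_{-}>0$, apply Lemma \ref{lem:minimal} to $b''X_{i}+cR$. As in the
preceding proof, we obtain a top transfer contradicting the choice of $b$. So
$\zeta_{-}=0$. If $\zeta_{i}$ or $\zeta_{j}$ were positive, $\zeta$ itself
would be such a transfer. Hence all contents of $\zeta$ are $\leq0$. It follows
that $\zeta_{j}=0$, and $\zeta_{0}\geq0$ by Lemma \ref{lem:class} (2). This
proves (3).
\end{proof}

\subsection{The other faces in Case II}

In Case II, let $\{i,j\}=\{1,2\}$. A nonnegative shadow of type $\{j,3,4\}$
with positive ends can be written as
\begin{equation}
\tau=aX_{j}+a'Y_{j}+p_{3}X_{3}+p_{4}X_{4}+qY_{3}\label{eq:five}
\end{equation}
with positive coefficients. Indeed, any $q$ strictly between
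$\max(0,\tau_{-}-\tau_{j})$ and $\min(\tau_{3},\tau_{4},\tau_{-})$ will do.

\begin{prop}\label{prop:three}
If {\rm (\ref{eq:five})} is a position, there are $\delta\in\Lambda$ with
$\delta_{i}=0$ and a shadow $c$ with $c+\delta\geq0$, of one of the following
kinds.

{\rm (A)} $\delta_{3},\delta_{4}>0$, and $c$ is $bX_{j}$ with $0\leq b\leq a$,
or $bY_{j}$ with $0\leq b\leq a'$.

{\rm (B)} $\delta_{j}>0$, and $c$ is $b_{3}X_{3}+b_{4}X_{4}$ with
$0\leq b_{l}\leq p_{l}$, or $b'Y_{3}$ with $0\leq b'\leq q$.
\end{prop}

\begin{proof}
For tiny $\varepsilon$, apply Lemmas \ref{lem:split} and \ref{lem:minimal} to
\begin{align*}
\mu^{+}&=(a-\varepsilon)X_{j}+(p_{3}+\varepsilon)X_{3}+(p_{4}+\varepsilon)X_{4},\\
\mu^{-}&=(a'+\varepsilon)Y_{j}+(q-\varepsilon)Y_{3}.
\end{align*}

In the first alternative we get a minimal $c=bX_{j}+b_{3}X_{3}+b_{4}X_{4}$ and
a member $\kappa=c+\delta$ with positive bottom, where $b=0$ or $\kappa_{j}=0$.
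We claim that also $b_{3}=0$ or $\kappa_{3}=0$. Suppose both are positive. If
$\kappa_{+3}>0$, we can decrease $b_{3}$, contrary to minimality.

If $\kappa_{+3}=0$, add $\varepsilon'(X_{j}-X_{3})$ to $c$ and $\kappa$, with
$\varepsilon'$ tiny. Lemma \ref{lem:mix} gives a member of the new class with
positive ends. Subtract $\varepsilon'(X_{j}-X_{3})$ from it. As $\varepsilon'$
is tiny, the result is a member of the class of $c$. Its bottom and its
contents indexed by $3$ and $+3$ are positive, and this has just been excluded.
The claim follows, and likewise $b_{4}=0$ or $\kappa_{4}=0$.

In the second alternative we get a minimal $c=bY_{j}+b'Y_{3}$ and a member
$\kappa=c+\delta$ with positive top, where $b=0$ or $\kappa_{j}=0$. Here one of
$b',\kappa_{3},\kappa_{4}$ is zero. Otherwise we can decrease $b'$ if
$\kappa_{-}>0$, and the case $\kappa_{-}=0$ reduces to this one as above, using
$\varepsilon'(Y_{j}-Y_{3})$.

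In both alternatives, each coefficient of $c$ is zero or the negative of a
content of $\delta$. As $\varepsilon$ is tiny, the stated bounds hold, and all
contents of $\tau-c$ except that of $i$ are positive. So $\delta_{i}=0$ by
(\ref{eq:hole}). Since one end of $\kappa$ is positive, either $\kappa_{j}>0$
or $\kappa_{3},\kappa_{4}>0$. These give (B) and (A) respectively.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{General strategy}

In each case we find a position with a sharp top transfer and a sharp bottom
transfer going the same way. Their inverses restrict the positions in a second
face. A transfer in that face, combined with the first two, then contradicts
(\ref{eq:hole}).

\subsection{Case I}

A \emph{pure pair} consists of strands $u\in U$ and $v\in U^{*}$ of distinct
letters $i,j$, where $U$ is open, subject to two conditions.
\begin{itemize}
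\item Every member of $U$ containing $i$ has type $\{i\}$ and level at least
$u_{0}$.
\item Every member of $U^{*}$ containing $j$ has type $\{j\}$ and level at
least $v_{0}$.
\end{itemize}
Its level is $u_{0}+v_{0}$. This is the level of a position, so it takes
finitely many values.

Pure pairs exist. Indeed, take $U$ from Proposition \ref{prop:start}. If all
types in $U$ and $U^{*}$ are singletons, we use (a). Otherwise we may assume
that $U$ has $\{2,3\}$. By (\ref{eq:cover}), $U^{*}$ lacks $\{1\}$, so by (a)
it has members of types $\{2\}$ and $\{3\}$. Then $U$ lacks $\{1,2\}$ and
$\{1,3\}$, and by (b) it has a member of type $\{1\}$. So $U^{*}$ lacks
$\{2,3\}$, and members of least level give a pure pair.

\begin{lem}\label{lem:orient}
Let $(u,v)$ be a pure pair of level $K$ with $u_{0}\leq v_{0}$. Then top and
bottom transfers both exist, and their least costs satisfy
\[
u_{0}<c^{\pm}\leq v_{0},\qquad c^{+}+c^{-}\leq K+1.
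\]
Every transfer of cost at most $v_{0}$ goes from $i$ to $j$.
\end{lem}

\begin{proof}
If $\delta$ produces $j$ at cost at most $u_{0}$, then $u+\delta$ is a member
containing $i$ and $j$, which is excluded. Likewise, producing $i$ costs more
than $v_{0}$. So all costs exceed $u_{0}$. Proposition \ref{prop:exist},
applied to all decompositions of the integer $K$, now gives
$c^{+}+c^{-}\leq K+1$. Hence $c^{\pm}\leq v_{0}$.

A transfer $\delta$ of cost at most $v_{0}$ has $\delta_{i}\leq0<\delta_{j}$.
If $\delta_{i}=0$, then $v+\delta$ is a member of type $\{j\}$ of smaller level
than $v$. So $\delta_{i}<0$.
\end{proof}

We fix a pure pair $(u,v)$ of the largest level $K$, with letters $1,2$ and
$u_{0}<v_{0}$, and put $\sigma=u+v$.

\begin{claim}\label{claim:sharp}
There are transfers
\[
\delta^{+}=a^{+}Y_{2}-b^{+}X_{1}-c^{+}R,\qquad
\delta^{-}=a^{-}X_{2}-b^{-}Y_{1}-c^{-}R
\]
with $0<b^{+}<u_{+}$, $0<b^{-}\leq u_{-}$, and $c^{\pm}$ as in Lemma
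\ref{lem:orient}.
\end{claim}

\begin{proof}
Apply Proposition \ref{prop:sharp} with $d=c^{+}$ or $d=c^{-}$. If the transfer
is not sharp, we obtain $W,p,p'$ and the cost $c$. By Lemma \ref{lem:dual},
$W^{*}$ has a member $z$ of type $\{3\}$, which we take of least level. By
(\ref{eq:cover}), $W^{*}$ lacks $\{1,3\}$ and $\{2,3\}$. So $(p,z)$ and
$(p',z)$ are pure pairs.

As $p'$ has level $0$, Lemma \ref{lem:orient} gives a transfer $\zeta$ for
$(p',z)$ from $2$ to $3$, of cost at most $z_{0}$. All contents of
$(\sigma-p)+p'+\zeta$ are positive, so its level is negative. Therefore
$z_{0}>K-c$, and $(p,z)$ has level greater than $K$. This is a contradiction.
\end{proof}

Subtracting $\delta^{\pm}$ and using (\ref{eq:hole}), we obtain
\begin{equation}
\begin{gathered}
\text{no position equals }\tau'+a^{-}X_{2}\text{ or }\tau'+a^{+}Y_{2},\\
\text{where }\tau'\geq0\text{ has type }\{2,3\}\text{ and positive ends.}
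\end{gathered}\label{eq:own}
\end{equation}

\begin{claim}\label{claim:no32}
Let a position $\tau$ be a sum of strands of $3$ and $2$. Then it has no
transfer from $3$ to $2$ of cost $c$ with $1\leq c\leq\tau_{0}$.
\end{claim}

\begin{proof}
Let $\zeta$ be one, with $\kappa=\kappa_{+}X_{2}+\kappa_{-}Y_{2}$. Applying
(\ref{eq:own}) to $\tau+\zeta$ gives $\kappa_{+}<a^{-}$ and $\kappa_{-}<a^{+}$.
Since $b^{+}+b^{-}<u_{1}$, all contents of $\sigma+\delta^{+}+\delta^{-}-\zeta$
are positive. Its level is $K-c^{+}-c^{-}+c\geq0$. This contradicts
(\ref{eq:hole}).
\end{proof}

Let $U$ now be the class of $u$.

\medskip
\noindent\textbf{Subcase 1: $U$ lacks $\{2\}$.}
Apply Lemma \ref{lem:dual} to $U^{*}$, with $J=\{1\}$ if $U^{*}$ lacks $\{1\}$
and with $J=\{1,2\}$ otherwise. We get a member $E$ of $U$ of type $\{3\}$,
which we take of least level. Then $(E,v)$ is a pure pair, so
$E_{0}\leq u_{0}<v_{0}$ by the choice of $K$. Lemma \ref{lem:orient} for
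$(E,v)$ contradicts Claim \ref{claim:no32}.

\medskip
\noindent\textbf{Subcase 2: $U$ has a member $E$ containing $2$.}
Here $E_{1}=0$. By Lemma \ref{lem:dual}, $U^{*}$ has a member $D$ of type
$\{3\}$, which we take of least level. The class $U^{*}$ lacks $\{2,3\}$, and
it lacks $\{1,3\}$ by (\ref{eq:cover}). So $u$ and $D$ form a pure pair, and
$D_{0}\leq v_{0}$.

If $u_{0}\leq D_{0}$, Lemma \ref{lem:orient} gives a transfer from $1$ to $3$
of cost at most $K$, and adding it to $\sigma$ contradicts (\ref{eq:hole}).
Hence $D_{0}<u_{0}$, and $(D,u)$ has top and bottom transfers $\zeta^{\pm}$
from $3$ to $1$ of cost at most $u_{0}$. All contents of $D+E+\zeta^{+}$ are
positive, so $D_{0}+E_{0}<u_{0}$.

We claim that there is a position $\tau=y+z$, with $y$ a strand of $3$ and $z$
a strand of $2$, such that
\begin{equation}
y_{+}\leq D_{+},\qquad y_{-}\leq D_{-},\qquad\tau_{0}<K.\label{eq:tau}
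\end{equation}
If $E_{3}=0$, take $\tau=D+E$. Otherwise write $E=y+E'$ with strands $y$ of $3$
and $E'$ of $2$, and take $\tau=E+v$. Then $u_{0}<\tau_{0}<K$. If
$y_{\pm}>D_{\pm}$, the position $\tau+\zeta^{\pm}$ contradicts
(\ref{eq:hole}). This proves the claim.

Choose such a $\tau$ of least level, and let $\zeta$ be a transfer for $(y,z)$
of cost $c\leq\tau_{0}$. We show that $\zeta$ produces $3$.
\begin{itemize}
\item Suppose $\zeta_{3}=0$. Then $c>0$ by Lemma \ref{lem:class} (2), and
$\tau+\zeta$ satisfies (\ref{eq:tau}) with smaller level.
\item Suppose $\zeta_{3}<0$. Then $c\leq0$ by Claim \ref{claim:no32}, so
$D+\zeta$ is a member of $U^{*}$ of type $\{2,3\}$.
\end{itemize}
Both are impossible, so $\zeta_{3}>0$.

By (\ref{eq:own}), $z_{+}<a^{-}$ and $z_{-}<a^{+}$. If $\zeta$ is a top
transfer, all contents of $\sigma+\delta^{-}+\zeta$ are therefore positive, and
so $c>K-c^{-}$. Likewise $c>K-c^{+}$ for a bottom transfer. Put
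\[
d^{+}=\min(\tau_{0},K-c^{-}),\qquad d^{-}=\tau_{0}-d^{+}.
\]
Since $\tau_{0}\leq K-1$, we have $d^{-}\leq c^{-}-1\leq K-c^{+}$. Thus neither
alternative of Proposition \ref{prop:exist} holds for $\tau$. This excludes
Case I.

\subsection{Case II}

\begin{lem}\label{lem:free}
Let $j\in\{1,2\}$. Suppose that a class $W$ has a member of type $\{j\}$ and
$W^{*}$ has a member of type $\{3,4\}$, both with positive ends. Then $W$ or
$W^{*}$ has $\{j,3,4\}$.
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:three} to the sum of the two members. Add $\delta$
to the first member in the case (A), and to the second in the case (B).
\end{proof}

\medskip
\noindent\textbf{Step 1: the types.}
Take $U$ from Proposition \ref{prop:start}. One of $U,U^{*}$ has a member of
type $\{3,4\}$. Indeed, by (b) one of them has $\{3,4\}$. If it has
$\{j,3,4\}$, the other class lacks the other small letter, and its member
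without $j$ is as required. Say $U^{*}$ has a member $P$ of type $\{3,4\}$.

By (a), each class has a member without $3$, which contains $1$ or $2$. By (b)
we may number these letters so that $U$ has $\{1\}$ and $U^{*}$ has $\{2\}$.
Then $U$ lacks $\{1,3,4\}$ and $U^{*}$ lacks $\{2,3,4\}$. If $U^{*}$ has
$\{1,3,4\}$, then $U$ lacks $\{2\}$, and by (a) it has a member of type
$\{3,4\}$. In that event we interchange the two classes and the letters $1,2$.
So we may assume in addition that both classes lack $\{1,3,4\}$.

By (\ref{eq:cover}), $U$ lacks $\{1,2\}$. By Lemma \ref{lem:free}, it has no
member of type $\{1\}$. Interchanging $3$ and $4$ if necessary, we may assume
that it has a member of type $\{1,3\}$. Then $U^{*}$ lacks $\{2,4\}$.

\begin{claim}\label{claim:types}
One of the following holds.

(i) $U^{*}$ lacks $\{1,2\}$ and has a member of type $\{2\}$ or $\{2,3\}$.

(ii) $U^{*}$ lacks $\{1,3\}$ and has a member of type $\{2,3\}$.
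\end{claim}

\begin{proof}
If $U^{*}$ lacks $\{1,2\}$, then (i) holds. Otherwise $U$ lacks $\{3,4\}$, so
by (a) it has a member containing $2$.

Suppose that, for some $l\in\{3,4\}$, the class $U$ has two members with types
contained in $\{1,l\}$ and $\{2,l\}$ respectively. Subtract $aX_{l}$ from both,
where $a$ is the smaller of their contents at $l$. The class $W=U-aX_{l}$ then
has two members with positive ends, one of type $\{j\}$ and one containing the
other small letter. It lacks $\{3,4\}$. The class $W^{*}$ contains $P+aX_{l}$,
and lacks $\{j,3,4\}$ by (\ref{eq:hole}). This contradicts Lemma
\ref{lem:free}.

Hence the types in $U$ are exactly $\{1,3\}$ and $\{2,4\}$. So $U^{*}$ lacks
$\{1,3\}$. No type in $U$ is disjoint from $\{2,3\}$, so $U^{*}$ has $\{2,3\}$
by Lemma \ref{lem:dual}. This gives (ii).
\end{proof}

\medskip
\noindent\textbf{Step 2: two sharp transfers.}
Choose $u\in U$ of type $\{1,3\}$ and least level. Choose $v\in U^{*}$ of least
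level among the members specified in (i) or (ii), and put $\sigma=u+v$. Recall
that the level is now the content of the letter $3$.

A transfer producing $2$ costs more than $u_{0}$, since $U$ lacks $\{1,2\}$. A
transfer producing $1$ has positive cost at least $v_{0}$; otherwise, adding it
to $v$ contradicts Claim \ref{claim:types}. By Proposition \ref{prop:exist},
top and bottom transfers therefore exist, and their least costs satisfy
\[
c^{\pm}>0,\qquad c^{+}+c^{-}\leq u_{0}+v_{0}.
\]

Take any top and bottom transfers of these costs. If one produces $2$, the
other costs less than $v_{0}$, so it produces only $2$. Then both cost less
than $v_{0}$ and produce only $2$. They go from $1$ to $2$, since $v$ has least
level. If neither produces $2$, both cost at most $u_{0}$. They go from $2$ to
$1$, since $u$ has least level and $U$ has no member of type $\{1\}$. Thus all
these transfers go the same way, say from $i$ to $j$.

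Apply Proposition \ref{prop:sharp} with $d=c^{\pm}<\sigma_{0}$. Suppose that it
yields a class $W$. By Lemma \ref{lem:dual} with $J=\{1,2\}$, the class $W^{*}$
has a member of type $\{3,4\}$. The class $W$ has the member $p'$ of type
$\{j\}$ and lacks $\{4\}$. Since $W$ has $\{i\}$, the class $W^{*}$ lacks
$\{j,3,4\}$. This contradicts Lemma \ref{lem:free}. So there are sharp
transfers
\[
\delta^{+}=a^{+}Y_{j}-b^{+}X_{i}-c^{+}X_{3},\qquad
\delta^{-}=a^{-}X_{j}-b^{-}Y_{i}-c^{-}X_{3}.
\]

\medskip
\noindent\textbf{Step 3: the contradiction.}
There is a position of type $\{j,3,4\}$ with positive ends. For $j=1$, take
$u+P$. For $j=2$, take a member of $U$ without the letter $1$. If it contains
$2$, add $P$ to it; otherwise add $v$.

Choose such a position $\tau$ with $\tau_{j}$ largest, and write it as in
(\ref{eq:five}). We have $a<a^{-}$ and $a'<a^{+}$, since otherwise
$\tau-\delta^{-}$ or $\tau-\delta^{+}$ contradicts (\ref{eq:hole}). Let
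$\delta$ and $c$ be given by Proposition \ref{prop:three}.

In the case (B), $\tau+\delta$ is a position of the same type with positive
ends and larger content at $j$. In the case (A), consider
$\sigma+\delta^{-}+\delta$ if $c$ is a multiple of $X_{j}$, and
$\sigma+\delta^{+}+\delta$ if $c$ is a multiple of $Y_{j}$. All its contents
are positive, contrary to (\ref{eq:hole}).

This excludes Case II and completes the proof of Theorem \ref{thm:main}.
\hfill$\square$

\begin{thebibliography}{Br3}

\bibitem[Br1]{Br1} H.~Bresinsky, \emph{On prime ideals with generic zero
$x_{i}=t^{n_{i}}$}, Proc. Amer. Math. Soc. \textbf{47} (1975), 329--332.

\bibitem[Br2]{Br2} H.~Bresinsky, \emph{Symmetric semigroups of integers
generated by $4$ elements}, Manuscripta Math. \textbf{17} (1975), 205--219.

\bibitem[Br3]{Br3} H.~Bresinsky, \emph{Monomial Gorenstein ideals}, Manuscripta
Math. \textbf{29} (1979), 159--181.

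\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Semigroup rings and simplicial
complexes}, J. Pure Appl. Algebra \textbf{122} (1997), 185--208.

\bibitem[Do]{Do} J.-P.~Doignon, \emph{Convexity in cristallographical
lattices}, J. Geometry \textbf{3} (1973), 71--85.

\bibitem[He]{He} J.~Herzog, \emph{Generators and relations of abelian
semigroups and semigroup rings}, Manuscripta Math. \textbf{3} (1970), 175--193.

\bibitem[Ku]{Ku} E.~Kunz, \emph{The value-semigroup of a one-dimensional
Gorenstein ring}, Proc. Amer. Math. Soc. \textbf{25} (1970), 748--751.

\bibitem[Mo]{Mo} A.~Moscariello, \emph{On the type of an almost Gorenstein
monomial curve}, J. Algebra \textbf{456} (2016), 266--277.

\bibitem[MS]{MS} A.~Moscariello and A.~Sammartano, \emph{Open problems on
relations of numerical semigroups}, arXiv:2406.00790.

\bibitem[RG]{RG} J.~C.~Rosales and P.~A.~Garc\'{\i}a-S\'anchez, \emph{Numerical
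Semigroups}, Developments in Mathematics \textbf{20}, Springer, 2009.

\end{thebibliography}
\end{document}
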